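\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

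\title[Regulators of cycles with flat coefficients]{Torsion of regulators of cycles with coefficients in a flat bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a semisimple local system on a smooth complex projective variety. An algebraic cycle $Z$ with coefficients in $\End(V)$ defines Chern characters $\ch_k(V;Z)$ in the Chow ring tensored with $\cc$. We prove that their Deligne classes vanish when $Z$ is a product of $m$ homologically trivial cycles and $k+m\geq2$. The case $m=0$ is Reznikov's theorem. Neither the inequality nor the semisimplicity can be dropped.

For the proof we construct a multiplicative Abel-Jacobi invariant with arbitrary semisimple coefficients, and a logarithm of $V$ in $H^1(X,\End(V))$. The logarithm also shows that the abelian parts of the monodromy of $V$, along all subvarieties together, generate a subgroup of $\cc^*$ of rank at most $\dim H^1(X,\End(V))$.
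\end{abstract}

\maketitle

\section{Introduction}

Cheeger and Simons \cite{CS} associated to a flat bundle secondary classes in odd cohomology with coefficients in $\cc/\zz$. On a smooth projective variety these lift the Chern classes in Deligne cohomology. Bloch \cite{Bloch} conjectured that the latter are torsion in codimension at least two, and Reznikov \cite{Reznikov} proved this. Iyer and Simpson \cite{IS1,IS2,IS3} treat canonical extensions across a normal crossings divisor. Among the problems at the end of \cite{IS3}, they ask for the motivic meaning of these classes and for the part played by extensions of local systems.

The conjectural Bloch-Beilinson filtration $F^\bullet$ on the Chow ring suggests an explanation of Reznikov's theorem. The $k$-th Chern character of a flat bundle should lie in $F^k$, a homologically trivial cycle lies in $F^1$, the filtration is multiplicative, and $F^2$ is invisible in Deligne cohomology. The filtration should extend to cycles with coefficients in a local system of geometric origin. A general local system, however, has neither a lattice nor a Hodge filtration.

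\begin{question}\label{q:main}
Do cycles with coefficients in an arbitrary flat bundle obey the same rule in Deligne cohomology?
\end{question}

Let $X$ be a smooth projective variety and $V$ a local system on $X$. A \emph{cycle with coefficients in $V$} is a sum of symbols $[T,f,s]$, where $f:T\to X$ is a morphism from a connected smooth projective variety and $s$ is a flat section of $f^*V$. Modulo rational equivalence these form groups $\CH^p(X,V)$, with intersection products and cycle classes in $H^{2p}(X,V)$; see Section~\ref{sec:chow}. In particular $\CH^\bullet(X,\End(V))$ is a ring. Let $I$ be its ideal of homologically trivial classes.

\begin{definition}\label{def:ch}
Let $Z=[T,f,s]\in\CH^p(X,\End(V))$, and let $f^*V=\bigoplus_\alpha V_\alpha$ be the decomposition into generalized eigenspaces of $s$. We put
\[
\ch_k(V;Z)=\sum_{\alpha\in\cc}\alpha\cdot f_*\ch_k(V_\alpha\otimes\Oo_T)\;\in\;\CH^{p+k}(X)\otimes_\zz\cc,
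\]
and extend additively.
\end{definition}

For $Z=1$ this is the usual Chern character. Our answer to Question~\ref{q:main} is as follows.

\begin{theorem}[Main theorem]\label{thm:main}
Let $V$ be semisimple and let $Z\in I^m$ have codimension $p$. If $k+m\geq2$, then the class of $\ch_k(V;Z)$ in $H^{2p+2k}_\calD(X,\zz(p+k))\otimes_\zz\cc$ is zero.
\end{theorem}

This is a torsion statement. If $\ch_k(V;Z)=\sum c_iz_i$, with integral cycles $z_i$ and numbers $c_i$ linearly independent over $\qq$, then each $z_i$ has torsion Deligne class.

The case $k\geq2$ follows from Reznikov's theorem. The new cases are $k=0$ and $k=1$, and each rests on a construction of its own.

\begin{theorem}[Abel-Jacobi invariant]\label{thm:AJ}
For semisimple $V$ and each field automorphism $\sigma$ of $\cc$ there is a linear map
\[
a_\sigma:\CH^p(X,V)_{\hom}\longrightarrow H^{2p-1}(X,V)
\]
on homologically trivial classes, with the following properties.
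\begin{enumerate}[label=\rm(\arabic*)]
\item It commutes with push-forwards, pull-backs and morphisms of semisimple local systems.
\item One has $a_\sigma(Z\cdot Z')=a_\sigma(Z)\cup[Z']$ for every cycle $Z'$ with semisimple coefficients.
\item For $V=\cc$, all the $a_\sigma(Z)$ vanish if and only if the Deligne class of $Z$ vanishes.
\end{enumerate}
\end{theorem}

A \emph{tensor space} of $V$ is a local system $W=V^{\otimes a}\otimes (V^\vee)^{\otimes b}$. The Lie algebra $\End(V)$ acts on $W$, so a class $\xi\in H^1(X,\End(V))$ has an image $\xi_W\in H^1(X,\End(W))$. We view a rank one local system as a character of the fundamental group.

\begin{theorem}[Logarithm]\label{thm:log}
Let $V$ be any local system on $X$ and $\lambda:\cc^*\to(\cc,+)$ any group homomorphism. There is $\xi\in H^1(X,\End(V))$ such that
\begin{equation}\label{eq:log}
\Tr(s\cdot f^*\xi_W)=\sum_\alpha\alpha\cdot(\lambda\circ\det W_\alpha)\quad\text{in }H^1(T,\cc)
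\end{equation}
for every $f:T\to X$, every tensor space $W$, and every endomorphism $s$ of $f^*W$ with generalized eigenspaces $W_\alpha$.
\end{theorem}

Here are three consequences.

\begin{corollary}\label{cor:pairing}
Let $V$ be semisimple. The intersection of homologically trivial cycles with coefficients in $V$ and $V^\vee$ has zero Deligne class.
\end{corollary}

For $f:T\to X$ let $G_f$ be the Zariski closure of the monodromy group of $f^*V$. Let $\Lambda(V)\subset\cc^*$ be generated by the values on $\pi_1(T)$ of the algebraic characters of $G_f$, for all $f$.

\begin{corollary}\label{cor:rank}
If $V$ is semisimple, then $\dim_\qq\Lambda(V)\otimes\qq\leq\dim_\cc H^1(X,\End(V))$.
\end{corollary}

Equality holds for a very general local system of rank one. For a polarized integral variation of Hodge structure, $\Lambda(V)$ is torsion by a theorem of Deligne \cite[\S4.2]{Deligne}.

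\begin{corollary}\label{cor:nonflat}
Let $V$ be unitary. Let $\nabla'$ be a connection on $V\otimes\Oo_X$, not necessarily integrable, with logarithmic poles along a simple normal crossings divisor. Its residues form a cycle $R\in I$ of codimension one, and the Chern character corrected by the residues,
\[
\sum_{k+m=p}\frac1{m!}\,\ch_k(V;R^m),
\]
has zero Deligne class for every $p\geq2$.
\end{corollary}

These results stop short of what one would most like to know, namely whether the Chern classes of Gauss-Manin bundles are torsion in the Chow ring itself \cite{Esnault}. We do not prove this. Moreover our local systems are defined on all of $X$, so Theorem~\ref{thm:main} does not contain the theorem of \cite{IS3}.

For constant coefficients, Corollary~\ref{cor:pairing} is the classical fact that the intermediate Jacobians form an ideal of square zero \cite[\S7]{EV}. For direct factors of polarized integral variations of Hodge structure, both new cases are accessible to mixed Hodge theory, and cycles with such coefficients are familiar from theta series \cite{FM}. The point here is that no such structure is assumed.

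The use of harmonic metrics on all Galois conjugates of a local system comes from \cite{Reznikov}. The passage from splittings for all conjugates to torsion also occurs in the work of M\"oller \cite{Moller} and Filip \cite{Filip}. Periods of bounding chains against harmonic forms were used by Harris \cite{Harris}, and related splittings appear in \cite{Goncharov,Pridham}. The proof of Theorem~\ref{thm:log} uses Simpson's method of subsets that are algebraic in two ways \cite{Simpson-sub}, developed further in \cite{BW}.

The proof has three steps.

\smallskip\noindent
(1) Harmonic theory picks out a preferred bounding chain for a homologically trivial cycle. This choice does not commute with conjugation of the coefficients by $\sigma$, and $a_\sigma$ measures the discrepancy.

\smallskip\noindent
(2) Cycles with coefficients usually cannot be moved into general position. We deduce compatibility with arbitrary pull-backs from the two easy functorialities, by a blow-up.

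\smallskip\noindent
(3) We place $V$ in the smallest subvariety of a suitable moduli space that is defined over $\qbar$ on both the Betti and the de Rham side. The logarithm is a tangent vector to it.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the results we quote, and Section~\ref{sec:chow} sets up the Chow groups. The three steps occupy Sections~\ref{sec:AJ}, \ref{sec:pull} and~\ref{sec:log}. Section~\ref{sec:proof} proves the main theorem and the corollaries. Section~\ref{sec:further} shows that the hypotheses are needed.

\subsection{Conventions}
The letters $X,Y,T$ denote smooth complex projective varieties, connected unless a construction makes them otherwise. Local systems are complex and of finite rank. Singular chains are smooth. We identify homology with cohomology by Poincar\'e duality. Deligne classes of cycles with complex coefficients are taken in $H_\calD\otimes_\zz\cc$.

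\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic bundles}
Let $D$ be the flat connection on the smooth forms $A^\bullet(X,V)$.

\begin{theorem}[Corlette \cite{Corlette}, Simpson {\cite[\S\S1--2]{Simpson-Higgs}}]\label{thm:harmonic}
If $V$ is semisimple, there is a canonical decomposition $D=D'+D''$ with $(D')^2=(D'')^2=0$. Here $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$, where $\partial,\bar\partial$ are the components of a connection and $\theta,\bar\theta$ are one-forms with values in $\End(V)$.
\begin{enumerate}[label=\rm(\arabic*)]
\item Semisimplicity and the decomposition are preserved by duals, tensor products and pull-backs. Morphisms of local systems commute with $D'$ and $D''$. For $V=\cc$ these are the usual operators $\partial$ and $\bar\partial$.
\item Call a form \emph{biclosed} if $D'$ and $D''$ both annihilate it. Every cohomology class has a biclosed representative, and every exact biclosed form equals $D'D''\gamma$ for some $\gamma$.
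\end{enumerate}
\end{theorem}

\subsection{Betti and de Rham moduli}
Let $X$ and $x\in X$ be defined over $\qbar$. Local systems of rank $r$ with a frame at $x$ have a fine moduli scheme $R_B(X,x,r)$. Algebraic flat bundles of rank $r$ with a frame at $x$ have a fine moduli scheme $R_{DR}(X,x,r)$. Both are of finite type, and the Riemann-Hilbert correspondence identifies their analytic spaces \cite[Theorems 6.13 and 7.1]{Simpson-mod}. The constructions are algebraic and are carried out over $\qbar$.

When an analytic space has two such structures, call a closed subset \emph{bialgebraic} if it is a closed $\qbar$-subvariety for each of them.

\begin{theorem}[Simpson {\cite[\S3]{Simpson-sub}}]\label{thm:tori}
An irreducible bialgebraic subset of $R_B(X,x,1)(\cc)=H^1(X,\cc^*)$ is the translate of an algebraic subtorus by a point of finite order.
\end{theorem}

\subsection{Reznikov's theorem}

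\begin{theorem}[Reznikov \cite{Reznikov}]\label{thm:rez}
For any local system $V$ on $X$ and any $k\geq2$, the class of $\ch_k(V\otimes\Oo_X)$ in $H^{2k}_\calD(X,\qq(k))$ is zero.
\end{theorem}

The original statement concerns the Chern classes $c_k$ with $k\geq2$. It gives the one above because $c_1^2$ is also torsion, a multiple of $c_1$ being homologically trivial.

\section{Chow groups with coefficients}\label{sec:chow}

\subsection{Definition and operations}
Put $\calZ_n(X,V)=\bigoplus H^0(T,f^*V)$, the sum being over all $f:T\to X$ with $\dim T=n$. Define $\CH_n(X,V)$ as its quotient by the following elements.
\begin{enumerate}[label=(R\arabic*)]
\item $[T',fg,g^*s]-\deg(g)[T,f,s]$, where $g:T'\to T$ is surjective and $\dim T'=n$. The second term is omitted if $\dim T<n$.
\item $\sum m_i[T_i,f|_{T_i},s|_{T_i}]$, where $\dim T=n+1$, $s\in H^0(T,f^*V)$, and $\sum m_iT_i$ is a principal divisor on $T$ with smooth components.
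\end{enumerate}
We write $\CH^p=\CH_{\dim X-p}$.

Let $f:S\to X$ be a morphism from any projective scheme, and let $s\in H^0(S,f^*V)$. Replacing each subvariety of $S$ by a resolution gives a homomorphism
\[
\CH_n(S)\longrightarrow\CH_n(X,V),\qquad z\longmapsto z\otimes s.
\]
By (R1) it is independent of the resolutions and compatible with push-forward in $S$. By (R2), applied on log resolutions, it respects rational equivalence. Conversely, (R1) and (R2) hold for every family of bilinear maps on $\CH_n(S)\times H^0(S,f^*V)$ compatible with push-forward. In particular $\CH_n(X,\cc)=\CH_n(X)\otimes\cc$.

Every operation of \cite{Fulton} that commutes with proper push-forward therefore extends to these groups, together with the identities it satisfies after arbitrary base change. We have push-forwards, external products and Chern class operators. For $g:Y\to X$ we have a pull-back
\[
g^*(z\otimes s)=g^!z\otimes s,\qquad g^!z\in\CH_\bullet(S\times_XY),
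\]
where $g^!$ is the refined Gysin map. The intersection product is
\[
Z\cdot Z'=\Delta^*(Z\times Z')\in\CH^\bullet(X,V\otimes V').
\]
The cycle class sends $[T,f,s]$ to $f_*([T]\otimes s)\in H_{2n}(X,V)$. It commutes with all these operations, because the usual cycle class does so in the homology of $S$ and $S\times_XY$ \cite[Chapter 19]{Fulton}. Hence $I$ is a two-sided ideal.

\subsection{The Chern character}

\begin{lemma}
Definition~\ref{def:ch} gives a linear map on $\CH^p(X,\End(V))$. For $k=0$ it is the map induced by $\Tr:\End(V)\to\cc$.
\end{lemma}

\begin{proof}
Write $f^*V=\bigoplus U_i^{\oplus n_i}$ with the $U_i$ indecomposable and pairwise non-isomorphic. The algebra of endomorphisms of $f^*V$, modulo its radical, is $\prod M_{n_i}(\cc)$. The multiplicity of $U_i$ in the image of an idempotent is the rank of the $i$-th component of that idempotent. So, if $s_i$ is the $i$-th component of $s$,
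\[
\sum_\alpha\alpha\,\ch_k(V_\alpha\otimes\Oo_T)=\sum_i\Tr(s_i)\,\ch_k(U_i\otimes\Oo_T),
\]
which is linear in $s$. Generalized eigenspaces commute with pull-back, so the projection formula gives (R1) and (R2). Finally $\sum\alpha\,\mathrm{rk}\,V_\alpha=\Tr(s)$.
\end{proof}

\section{The Abel-Jacobi invariant}\label{sec:AJ}

In this section and the next, all local systems are semisimple.

\subsection{Periods of a bounding chain}
Let $Z=\sum[T_j,f_j,s_j]\in\calZ_n(X,V)$ be homologically trivial. Choose integral fundamental cycles $c_j$ of the $T_j$, and a chain $\Gamma$ with coefficients in $V$ such that
\[
\partial\Gamma=\sum_j f_{j*}(c_j\otimes s_j).
\]
We call $\Gamma$ a \emph{bounding chain} of $Z$.

\begin{lemma}\label{lem:period}
There is a unique class $P(\Gamma)\in H_{2n+1}(X,V)$ such that $\langle P(\Gamma),\omega\rangle=\int_\Gamma\omega$ for all biclosed $\omega\in A^{2n+1}(X,V^\vee)$.
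\end{lemma}

\begin{proof}
By Theorem~\ref{thm:harmonic}(2) it suffices to show that the integral vanishes for $\omega=D'D''\gamma=DD''\gamma$. Stokes' theorem and Theorem~\ref{thm:harmonic}(1) give
\[
\int_\Gamma\omega=\sum_j\int_{T_j}\langle s_j,f_j^*D''\gamma\rangle=\sum_j\int_{T_j}\bar\partial\langle s_j,f_j^*\gamma\rangle=0.\qedhere
\]
\end{proof}

If $\Gamma$ is a cycle, then $P(\Gamma)$ is its homology class.

\begin{lemma}\label{lem:griffiths}
Let $V=\cc$, and let $Z$ and $\Gamma$ have integer coefficients. Then $P(\Gamma)$ is real, and its image in $H_{2n+1}(X,\rr)/H_{2n+1}(X,\zz)$ is the Griffiths Abel-Jacobi invariant of $Z$.
\end{lemma}

\begin{proof}
The conjugate of a biclosed form is biclosed, so $P(\Gamma)$ is real. The Hodge components of a biclosed form are biclosed. Hence $P(\Gamma)$ restricts on $F^{n+1}H^{2n+1}(X,\cc)$ to the functional $\int_\Gamma$ that defines the Abel-Jacobi invariant. Restriction identifies $H_{2n+1}(X,\rr)$ with the dual of this subspace.
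\end{proof}

\subsection{Conjugation of the coefficients}
For $\sigma\in\Aut(\cc)$ let $V^\sigma=V\otimes_{\cc,\sigma}\cc$. It is a semisimple local system on the same variety $X$. Sections, chains and homology classes of $V$ correspond $\sigma$-linearly to those of $V^\sigma$. In particular $\sigma\Gamma$ is a bounding chain of $\sigma Z=\sum[T_j,f_j,\sigma s_j]$.

\begin{definition}
We put $a_\sigma(Z)=\sigma^{-1}P(\sigma\Gamma)-P(\Gamma)\in H_{2n+1}(X,V)$.
\end{definition}

\begin{proposition}\label{prop:welldef}
This defines a $\cc$-linear map on $\CH_n(X,V)_{\hom}$.
\end{proposition}

\begin{proof}
Adding a cycle to $\Gamma$ adds its class to both terms. Changing $c_j$ by $\partial b$ changes $\Gamma$ by $f_{j*}(b\otimes s_j)$. This affects neither term, since forms of degree $2n+1$ vanish on $T_j$. So $a_\sigma(Z)$ is independent of the choices, and it is visibly linear in $Z$.

An element (R1) has a bounding chain that factors through $T$. As $\dim T\leq n$, both periods vanish.

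For (R2), a principal divisor on $T$ has zero Abel-Jacobi invariant. By Lemma~\ref{lem:griffiths} it has an integral bounding chain $b$ with $P(b)=0$. Take $\Gamma=f_*(b\otimes s)$. If $\omega$ is biclosed then so is $\langle s,f^*\omega\rangle$, and therefore $P(\Gamma)=0$. The same argument applies to $\sigma\Gamma=f_*(b\otimes\sigma s)$.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $Z\in\CH_n(X,\cc)_{\hom}$. Then $a_\sigma(Z)=0$ for all $\sigma$ if and only if the Deligne class of $Z$ is zero.
\end{proposition}

\begin{proof}
First, the map
\begin{equation}\label{eq:inj}
\cc\otimes_\qq\cc\longrightarrow\prod_{\tau\in\Aut(\cc)}\cc,\qquad c\otimes y\longmapsto(c\cdot\tau y)_\tau
\end{equation}
is injective. Indeed, let $y_1,\dots,y_l$ be linearly independent over $\qq$. The span of the vectors $(\tau y_1,\dots,\tau y_l)$ is stable under $\Aut(\cc)$, hence defined over $\qq$. It lies in no rational hyperplane, so it is $\cc^l$.

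Write $Z=\sum c_iz_i$ with the $c_i$ linearly independent over $\qq$ and the $z_i$ integral. Each $z_i$ is zero in rational homology. After rescaling, it has an integral bounding chain $\Gamma_i$. With $x_i=P(\Gamma_i)$ we have
\[
a_\sigma(Z)=\sum_i c_i(\sigma^{-1}x_i-x_i).
\]
Apply \eqref{eq:inj} to each coordinate in a basis of $H_{2n+1}(X,\qq)$. All the $a_\sigma(Z)$ vanish if and only if, coordinate by coordinate,
\[
\sum_i c_i\otimes x_i=\Bigl(\sum_i c_ix_i\Bigr)\otimes1.
\]
This holds when the $x_i$ are rational. Conversely it forces them to be rational, as one sees by projecting to $\cc\otimes_\qq(\cc/\qq)$. By Lemma~\ref{lem:griffiths}, $x_i$ is rational exactly when $z_i$ has torsion Abel-Jacobi invariant, that is, torsion Deligne class.
\end{proof}

\subsection{Two functorialities}

\begin{proposition}\label{prop:easy}
The map $a_\sigma$ commutes with push-forwards, with morphisms of local systems, and with pull-backs by smooth morphisms.
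\end{proposition}

\begin{proof}
Push-forwards and morphisms of local systems act on bounding chains and commute with $\sigma$. Their transposes preserve biclosed forms by Theorem~\ref{thm:harmonic}(1), so they commute with $P$.

Let $q:Y\to X$ be smooth. For each smooth simplex $u:\Delta^l\to X$, the pull-back $u^*Y$ is a compact oriented manifold with corners. By induction on $l$, choose an integral fundamental chain of $u^*Y$ whose boundary is the alternating sum of those chosen for the faces of $u$. Mapping these chains to $Y$ defines a chain map $q^!$. It extends to chains with coefficients and commutes with $\sigma$.

Over a fundamental cycle of $T_j$, the chosen chains form a fundamental cycle of $T_j\times_XY$. So $q^!\Gamma$ is a bounding chain of $q^*Z$. Fubini's theorem gives $\int_{q^!\Gamma}\omega=\int_\Gamma q_*\omega$, where $q_*$ is integration along the fibres. Now $q_*$ commutes with $\partial$ and $\bar\partial$, and with multiplication by $\theta$ and $\bar\theta$, which are pulled back from $X$. It therefore preserves biclosed forms, and $P(q^!\Gamma)=q^*P(\Gamma)$. The same holds for $\sigma\Gamma$.
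\end{proof}

\section{Pull-backs and products}\label{sec:pull}

Fix $\sigma$ and write $a=a_\sigma$. Throughout, $Z\in\CH^\bullet(X,V)$ is homologically trivial. We omit pull-backs of $V$ from the notation.

\begin{lemma}\label{lem:external}
For every $Z'\in\CH^\bullet(X',V')$ one has $a(Z\times Z')=a(Z)\times[Z']$.
\end{lemma}

\begin{proof}
We may take $Z'=[T',f',s']$. To obtain $Z\times Z'$, pull $Z$ back to $X\times T'$, apply the morphism of local systems given by $s'$, and push forward by $1\times f'$. Proposition~\ref{prop:easy} applies to each of these operations.
\end{proof}

\begin{lemma}\label{lem:divisor}
For every line bundle $L$ on $X$ one has $a(c_1(L)\cap Z)=c_1(L)\cup a(Z)$.
\end{lemma}

\begin{proof}
By additivity we may assume $L$ very ample. Let $\iota:\mathcal H\hookrightarrow X\times\pp$ be the universal divisor of the linear system $\pp=|L|$, and let $h$ be the hyperplane class of $\pp$. The projection $q:\mathcal H\to X$ is a projective bundle, and
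\[
\iota_*q^*Z=(c_1(L)\cap Z)\times[\pp]+Z\times h.
\]
The same identity holds in cohomology with $a(Z)$ in place of $Z$. By Proposition~\ref{prop:easy}, $a$ takes the left side of the first identity to the left side of the second. Comparing the right sides by Lemma~\ref{lem:external} and the K\"unneth formula gives the result.
\end{proof}

\begin{proposition}\label{prop:pull}
For every morphism $g:Y\to X$ one has $a(g^*Z)=g^*a(Z)$.
\end{proposition}

\begin{proof}
Factor $g$ as a closed embedding $Y\to Y\times X\times\pp^2$, constant in the last coordinate, followed by the projection to $X$. The projection is smooth. So it suffices to treat a closed embedding $i:Y\hookrightarrow X$ whose normal bundle $N$, of rank $r$, has a trivial summand of rank two. In that case
\[
c_{r-1}(N)=0.
\]

Let $\pi:\widetilde X\to X$ be the blow-up of $Y$, with exceptional divisor $j:E\hookrightarrow\widetilde X$ and projection $q:E\to Y$. Put $h=-j^*[E]$ and $\kappa=\sum_{l=0}^{r-1}h^{r-1-l}q^*c_l(N)$. We use the projective bundle formula for $E$, together with
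\begin{gather}
H^\bullet(\widetilde X,V)=\pi^*H^\bullet(X,V)\oplus\bigoplus_{l=0}^{r-2}j_*\bigl(h^lq^*H^\bullet(Y,V)\bigr),\label{eq:blowup}\\
\pi^*i_*v=j_*(\kappa\cup q^*v).\label{eq:key}
\end{gather}
Each of the maps in \eqref{eq:blowup} is injective. These standard formulas hold with coefficients in $V$. The first comes from the decomposition of $R\pi_*\cc$ tensored with $V$, and the second from an identity between Thom classes.

Consider the two defects
\[
b=a(\pi^*Z)-\pi^*a(Z),\qquad e=a(i^*Z)-i^*a(Z).
\]
We have $\pi_*\pi^*Z=Z$ by \cite[Proposition 17.5]{Fulton}, so Proposition~\ref{prop:easy} gives $\pi_*b=0$. By \eqref{eq:blowup},
\[
b=j_*u,\qquad u=\sum_{l=0}^{r-2}h^lq^*u_l.
\]
Next,
\[
c_1(\Oo(E))\cap\pi^*Z=j_*j^*\pi^*Z=j_*q^*i^*Z,
\]
and likewise in cohomology. Lemma~\ref{lem:divisor} and Proposition~\ref{prop:easy} then give $[E]\cup b=j_*q^*e$, that is,
\[
j_*(hu+q^*e)=0.
\]

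The class $w=hu+q^*e-\kappa\cup q^*u_{r-2}$ has degree at most $r-2$ in $h$. By \eqref{eq:key}, $j_*w=-\pi^*i_*u_{r-2}$. Since the sum \eqref{eq:blowup} is direct, $w=0$. Its coefficient of $h^0$ is $e-c_{r-1}(N)u_{r-2}=e$. Hence $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AJ}]
Part (1) is Propositions~\ref{prop:easy} and~\ref{prop:pull}, and part (3) is Proposition~\ref{prop:constant}. For (2),
\[
a(Z\cdot Z')=\Delta^*a(Z\times Z')=\Delta^*(a(Z)\times[Z'])=a(Z)\cup[Z'].\qedhere
\]
\end{proof}

\section{The logarithm of a local system}\label{sec:log}

We now prove Theorem~\ref{thm:log}. Here $V$ is any local system, of rank $r$.

\subsection{Reductions}
Each quadruple $(T,f,W,s)$ imposes an affine linear condition on $\xi$, and $H^1(X,\End(V))$ has finite dimension. So it suffices to solve \eqref{eq:log} for finitely many quadruples $(T_j,f_j,W_j,s_j)$.

This problem depends only on the homomorphisms $\pi_1(T_j)\to\pi_1(X)$, up to conjugacy, and on their representations. Spread out $X$, the $T_j$ and the $f_j$ to smooth projective families over a connected $\qbar$-variety. By Ehresmann's theorem the homomorphisms are unchanged on passing to another fibre. We may thus assume that the varieties and morphisms are defined over $\qbar$. Fix $\qbar$-points $x\in X$ and $t_j\in T_j$.

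Write $f_j^*W_j=\bigoplus_\alpha W_{j\alpha}$, with $W_{j\alpha}$ of rank $r_{j\alpha}$. Choose a frame of $W_{j\alpha}$ at $t_j$ in which $s_j=\alpha+N_{j\alpha}$ is in Jordan form. The nilpotent matrices $N_{j\alpha}$ have rational entries.

\subsection{A space of deformations}
For $*=B,DR$, let $R_*$ classify the following data:
\begin{itemize}
\item an object $V'$ of rank $r$ on $X$, framed at $x$;
\item objects $W'_{j\alpha}$ of rank $r_{j\alpha}$ on $T_j$, framed at $t_j$, such that the matrix $1+N_{j\alpha}$ extends to an automorphism of $W'_{j\alpha}$;
\item isomorphisms $f_j^*W_j'\cong\bigoplus_\alpha W'_{j\alpha}$, where $W_j'$ is the tensor space of $V'$ corresponding to $W_j$.
\end{itemize}
To construct it, take over $R_*(X,x,r)$ the product of the frame bundles of the $W'_j$ at $f_j(t_j)$. Pull-back maps this product to $\prod_jR_*(T_j,t_j,\mathrm{rk}\,W_j)$. Direct sum maps $\prod_{j,\alpha}R_*(T_j,t_j,r_{j\alpha})$ to the same target. In the fibre product, $R_*$ is the locus where each framed object $W'_{j\alpha}$ is fixed by the change of frame $1+N_{j\alpha}$.

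Thus $R_B$ and $R_{DR}$ are $\qbar$-schemes of finite type with the same analytic space $R$. Our data, with a frame of $V$, give a point $y\in R$. Taking determinants of the $W'_{j\alpha}$ defines a map
\[
\delta:R\longrightarrow\prod_{j,\alpha}H^1(T_j,\cc^*)=H^1\Bigl(\prod_{j,\alpha}T_j,\cc^*\Bigr),
\]
which is algebraic over $\qbar$ for both structures.

\begin{lemma}\label{lem:minimal}
There is an irreducible bialgebraic subset $S\subset R$ such that $y$ is a smooth point of $S$ at which $d(\delta|_S)$ has its generic rank.
\end{lemma}

\begin{proof}
By noetherianity, choose $S$ minimal among bialgebraic subsets containing $y$. The irreducible components of a complex variety are those of its analytic space. So the components of $S$ are bialgebraic, and $S$ is irreducible.

The points where $S$ is singular, or where $d(\delta|_S)$ has less than its generic rank, form a proper closed subset. This subset is determined by the analytic structure, and it is a $\qbar$-subvariety on each side. By minimality it does not contain $y$.
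\end{proof}

\subsection{The tangent vector}
The image $\delta(S)$ is constructible over $\qbar$ for both structures. Its two Zariski closures therefore equal its classical closure, which is irreducible and bialgebraic. By Theorem~\ref{thm:tori}, this closure is $\zeta A$, with $A$ a subtorus and $\zeta$ of finite order. By Lemma~\ref{lem:minimal} and generic smoothness, the logarithmic derivative of $\delta$ maps $T_yS$ onto
\[
\mathrm{Lie}(A)\subset\bigoplus_{j,\alpha}H^1(T_j,\cc).
\]

Write $\delta(y)=\zeta\prod_i\nu_i(z_i)$, with cocharacters $\nu_i$ of $A$ and $z_i\in\cc^*$. Since $\lambda$ kills roots of unity,
\[
(\lambda\circ\det W_{j\alpha})_{j,\alpha}=\sum_i\lambda(z_i)\,\nu_i\in\mathrm{Lie}(A).
\]
Choose a vector of $T_yS$ mapping to this element. Viewed in $R_B$, it gives a first-order deformation of $V$, hence a class $\xi\in H^1(X,\End(V))$.

In the chosen frames, the monodromy $\rho_j$ of $f_j^*W_j$ deforms to $(1+\epsilon\eta_j)\rho_j$, where $\eta_j$ is a cocycle representing $f_j^*\xi_{W_j}$. By the definition of $R$, the cocycle $\eta_j$ is block diagonal and its block $\eta_{j\alpha}$ commutes with $N_{j\alpha}$. So $N_{j\alpha}\eta_{j\alpha}$ is nilpotent and has trace zero. By the choice of the tangent vector, $\Tr(\eta_{j\alpha})=\lambda\circ\det W_{j\alpha}$. Therefore
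\[
\Tr(s_j\eta_j)=\sum_\alpha\alpha\cdot(\lambda\circ\det W_{j\alpha}),
\]
which is \eqref{eq:log}. This proves Theorem~\ref{thm:log}.\qed

\section{Proof of the main theorem}\label{sec:proof}

Write $Z=\sum[T_j,f_j,s_j]$, and let $V_{j\alpha}$ be the generalized eigenspaces of $s_j$.

\subsection{Step 1: the case $k\geq2$}
Apply Theorem~\ref{thm:rez} to each $V_{j\alpha}$ on $T_j$, and push forward to $X$.

\subsection{Step 2: the case $k=1$}
Here $Z\in I$. We prove a stronger statement, at the level of Chern-Simons classes and without semisimplicity.

\begin{proposition}\label{prop:CS}
Let $V$ be any local system and let $Z\in\CH^p(X,\End(V))$ be homologically trivial. Then
\[
\sum_{j,\alpha}f_{j*}(\det V_{j\alpha})\otimes\alpha=0\quad\text{in }H^{2p+1}(X,\cc^*)\otimes_\zz\cc.
\]
\end{proposition}

\begin{proof}
The group in question is $H^{2p+1}(X,\cc)\otimes_\zz\cc^*$. Its elements are separated by the maps to $H^{2p+1}(X,\cc)$ induced by homomorphisms $\lambda:\cc^*\to\cc$. Given $\lambda$, take $\xi$ from Theorem~\ref{thm:log}. By the projection formula, the image of our class is
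\[
\sum_{j,\alpha}\alpha\, f_{j*}(\lambda\circ\det V_{j\alpha})=\sum_jf_{j*}\Tr(s_j\cdot f_j^*\xi)=\Tr([Z]\cup\xi)=0.\qedhere
\]
\end{proof}

Up to a universal sign, the Deligne class of $c_1(V_{j\alpha}\otimes\Oo)$ is the image of $\det V_{j\alpha}$ under $H^1(T_j,\cc/\zz(1))\to H^2_\calD(T_j,\zz(1))$. The maps from $\cc/\zz(\bullet)$-cohomology to Deligne cohomology commute with push-forward. So the proposition gives the case $k=1$.

\subsection{Step 3: the case $k=0$}
Here $Z$ is a sum of products $Z_1Z_2$ with $Z_1,Z_2\in I$. The class $\ch_0(V;Z_1Z_2)$ is the image of $Z_1\cdot Z_2$ under the morphism $\End(V)\otimes\End(V)\to\cc$ given by the trace of the composite. By Theorem~\ref{thm:AJ}(1) and (2),
\[
a_\sigma\bigl(\ch_0(V;Z_1Z_2)\bigr)=\Tr\bigl(a_\sigma(Z_1)\cup[Z_2]\bigr)=0
\]
for every $\sigma$. By Theorem~\ref{thm:AJ}(3) the Deligne class vanishes. This completes the proof of Theorem~\ref{thm:main}.\qed

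\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:pairing}]
Repeat Step 3 with the pairing $V\otimes V^\vee\to\cc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Since $f^*V$ is semisimple, $G_f$ is reductive. Each of its characters $\chi$ is therefore a direct summand of $f^*W$ for some tensor space $W$. If $s$ is a projector onto this summand, \eqref{eq:log} reads $\Tr(s\cdot f^*\xi_W)=\lambda\circ\chi$.

Suppose $\Lambda(V)$ has rank at least $l$. As $\cc$ is divisible, there are homomorphisms $\lambda_1,\dots,\lambda_l:\cc^*\to\cc$ whose restrictions to $\Lambda(V)$ are linearly independent. Let $\xi_1,\dots,\xi_l$ be corresponding logarithms. A relation $\sum c_i\xi_i=0$ makes $\sum c_i\lambda_i$ vanish on the values of every $\chi$, hence on $\Lambda(V)$. So the $\xi_i$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonflat}]
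The residue along a component of the divisor is a holomorphic endomorphism of a unitary flat bundle on a compact K\"ahler manifold, so it is flat. Thus $R$ is a cycle with coefficients in $\End(V)$.

Let $\nabla$ be the unitary connection. The logarithmic form $\nabla'-\nabla$ is locally integrable, and as a current it satisfies $\bar\partial(\nabla'-\nabla)=2\pi i\,\delta_R$. So the closed $(1,1)$-current $\delta_R$ has zero Dolbeault class. By Hodge theory with unitary coefficients its de Rham class is zero too. Hence $R\in I$, and Theorem~\ref{thm:main} applies to each term of the sum.
\end{proof}

\section{Further properties: sharpness and open problems}\label{sec:further}

\subsection{The hypotheses}
The theorem fails for $k+m=1$, already on a curve. For $k=1$ take $Z=1$ and a flat line bundle of infinite order in the Jacobian. For $m=1$ take $V=\cc$ and a divisor of degree zero and infinite order.

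Semisimplicity was used only for $k=0$. There it is necessary: extensions between local systems do contribute to the regulator.

\begin{example}
Let $C$ be an elliptic curve and $\mathfrak a$ the augmentation ideal of $\cc[\pi_1(C)]$. Let $U=\cc[\pi_1(C)]/\mathfrak a^2$, a unipotent local system of rank three, with augmentation $\varepsilon:U\to\cc$. Pull it back to $X=C\times C$ by the first projection.

Choose $x\in C$ of infinite order, and vectors $u_x\in U_x$ and $u_0\in U_0$ with $\varepsilon(u_x)=\varepsilon(u_0)=1$. The cycle
\[
Z_1=(x\times C)\otimes u_x-(0\times C)\otimes u_0\in\CH^1(X,U)
\]
is homologically trivial, because $\varepsilon$ identifies $H_0(C,U)$ with $\cc$. Next put
\[
Z_2=(\Delta-C\times0-0\times C)\otimes\varepsilon\in\CH^1(X,U^\vee).
\]
The underlying divisor has class in $H^1(C,\cc)\otimes H^1(C,\cc)$. The connecting map of the sequence $0\to\cc\to U^\vee\to H^1(C,\cc)\to0$ is onto $H^1(C,\cc)$, so $H^1(C,\cc)\to H^1(C,U^\vee)$ is zero. Thus $Z_2$ is homologically trivial as well.

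The product of $Z_1$ and $Z_2$ is the zero-cycle $(x,x)-(x,0)$. Its Albanese image is $(0,x)$, which has infinite order. For $V=U\oplus\cc$, both $U$ and $U^\vee$ are summands of $\End(V)$, and this zero-cycle is $\ch_0(V;Z_1Z_2)$.
\end{example}

\subsection{Open problems}
\begin{enumerate}[label=\rm(\arabic*),leftmargin=2em]
\item \textbf{Canonical extensions.} Extend Theorem~\ref{thm:main} to the setting of \cite{IS3}, where $V$ is defined outside a normal crossings divisor and has unipotent local monodromy. One would need to define cycles meeting the boundary and to replace Theorem~\ref{thm:harmonic} by its $L^2$ version.
\item \textbf{Chow groups.} Is $\ch_k(V;Z)$ algebraically equivalent to zero, with complex coefficients, when $Z\in I^m$ and $k+m\geq2$?
\item \textbf{Non-integrable connections.} Corollary~\ref{cor:nonflat} assumes that the underlying bundle is unitary flat. Are the Deligne Chern classes of every bundle with a holomorphic connection torsion in codimension at least two?
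\end{enumerate}

\end{document}
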